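\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{example}[lemma]{Example}
\numberwithin{equation}{section}

\newcommand{\ix}{\mathcal{X}}
\newcommand{\iy}{\mathcal{Y}}
\newcommand{\ib}{\mathcal{B}}
\newcommand{\ic}{\mathcal{C}}
\newcommand{\id}{\mathcal{D}}
\newcommand{\ie}{\mathcal{E}}
\newcommand{\ik}{\mathcal{K}}
\newcommand{\iv}{\mathcal{V}}
\newcommand{\iF}{\mathcal{F}}
\newcommand{\iI}{\mathcal{I}}
\newcommand{\iJ}{\mathcal{J}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bY}{\mathbf{Y}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\bD}{\mathbf{D}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\A}{\mathbb{A}}
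\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\oG}{\overline{G}}
\newcommand{\gitq}{/\!\!/}
\newcommand{\Bl}{\operatorname{Bl}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Proj}{\operatorname{Proj}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Nash}{\operatorname{Nash}}

\begin{document}
\title[Desingularization compatible with products]{Desingularization compatible with products for Artin stacks with good moduli spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct versions of Kirwan's partial desingularization, and of the resulting resolution of singularities, which commute with products. Precisely, let $\ix$ be a smooth Artin stack with stable good moduli space $\bX$ over an algebraically closed field of any characteristic. We attach to $\ix$ a smooth stack $K(\ix)\to\ix$ with stabilizers of locally constant dimension and a projective resolution $R(\ix)\to\bX$ with the following properties: (1) they are isomorphisms over the stable locus of $\ix$ and the smooth locus of $\bX$ respectively; (2) they commute with smooth base change on $\bX$; (3) $K(\ix\times\ix')=K(\ix)\times K(\ix')$ and $R(\ix\times\ix')=R(\ix)\times R(\ix')$.

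For singular stacks in characteristic zero we show that iterating a Nash blowup of the inertia reduces the stabilizers. This procedure also commutes with products.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let a reductive group act on a smooth complex projective variety, with at least one stable point. Kirwan \cite{Kir} removes the strictly semistable points by repeatedly blowing up the locus where the stabilizer is largest. The quotient of the result is an orbifold which maps birationally onto the original quotient. Edidin and Rydh \cite{ER} extended this construction to all Artin stacks with stable good moduli spaces. Combining it with destackification \cite{Ber,BR}, they resolved the stable good moduli space of a smooth stack in any characteristic.

These constructions do not commute with products. For $\ix=[\A^2/\Gm]$ with weights $(1,-1)$ they leave the moduli space $\A^1$ unchanged, whereas for $\ix\times\ix$ they blow up the origin of $\A^2$. The same happens in any stack which is a product near one of its points. A typical example is a stack of sheaves near a direct sum of sheaves with disjoint supports. The purpose of this paper is to remove this defect.

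Precisely, we prove (Theorem \ref{thm.main}) that a smooth stack $\ix$ with stable good moduli space $\bX$ has a functorial partial desingularization $K(\ix)\to\ix$ and a functorial projective resolution $R(\ix)\to\bX$, both of which commute with products. Unlike the resolution of \cite[Corollary 7.3]{ER}, the morphism $R(\ix)\to\bX$ is an isomorphism over the whole smooth locus of $\bX$. As a consequence, varieties with quotient singularities of order prime to the characteristic have a resolution which commutes with smooth morphisms and with products (Corollary \ref{cor.quot}).

For singular stacks in characteristic zero we use a different procedure. There is an obvious ideal which is multiplicative in products, namely the first non-zero Fitting ideal of the co-Lie sheaf of the inertia. We prove (Theorem \ref{thm.nash}) that repeating the saturated blowup of this ideal terminates with stabilizers of constant dimension. For a group action this blowup records limits of tangent spaces to orbits. It is thus an analogue of the Nash blowup, whose iteration does not always resolve singularities \cite{CDLL}.

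These theorems sharpen \cite{ER} within its own setting, and only over a field. They fall short of the larger problem which that paper leaves open, that of stabilizers which are reductive but not linearly reductive. Moreover, $R(\ix)$ is built from $\ix$ and not from $\bX$ alone.

Several ideas are borrowed. Blowing up only indecomposable strata is the principle behind the minimal wonderful models of De Concini and Procesi \cite{DP}. The cone of Section \ref{sec.cones} is a saturated form of W\l odarczyk's cobordant blowup \cite{Wlo}, which he applies to homogeneous singularities in any characteristic. The ideals in Lemma \ref{lem.center} are non-abelian versions of the torific ideals of Abramovich and de Jong \cite{AdJ}. Nash blowups of foliations were studied by Sert\"oz \cite{Ser}.

\subsection*{Outline of the proofs}

\subsubsection*{Blocks and cones}
The normal space at a closed point $x$ of $\ix$ splits canonically into a trivial part and \emph{blocks}, on which the stabilizer acts independently. Each block determines a smooth substack $\ic$ near $x$. We blow up $\ic$ and pass to the $\Gm$-torsor $\id$ of the exceptional divisor. The stabilizers of $\id$ are proper subgroups of $G_x$.

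\subsubsection*{The smooth case}
By induction $\id$ has a resolution, and by functoriality this resolution is $\Gm$-equivariant. Its quotient by $\Gm$ has only cyclic quotient singularities, all lying over $\ic$, and Bergh's algorithm removes them. In a linear chart the outcome is a product with one factor for each block. Hence it does not depend on which block was treated first. This allows the local constructions to be glued, and it gives the compatibility with products.

\subsubsection*{The singular case}
Suppose that a connected reductive group fixes a semistable point of the Nash blowup. The limiting tangent space is then a representation with an open orbit and a non-constant invariant, which is impossible.

\subsection*{Conventions and notation}
We work over an algebraically closed field $k$, and products are taken over $k$. Stacks are of finite type with affine diagonal. Groups and stabilizers are group schemes, and $G_0$ denotes the reduced identity component of $G$.

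Let $\pi\colon\ix\to\bX$ be a good moduli space \cite{Alp}. As in \cite{ER}, a point $x$ is \emph{stable} if it is the only point in its fiber, and $\ix$ is \emph{stable} if the stable points are dense. A morphism $\ix'\to\ix$ is \emph{strong} if it is the base change of the induced morphism $\bX'\to\bX$. It is \emph{strongly smooth} or \emph{strongly \'etale} if in addition $\bX'\to\bX$ is smooth or \'etale. By a \emph{gerbe} $\ix'\to\ix$ we always mean one for which $\ix'\to\bX$ is again a good moduli space. A morphism is \emph{birational} if it is an isomorphism over a dense open substack with dense preimage.

\section{Blocks and statement of the main theorems}

\subsection{Blocks}
Let $V$ be a representation of a linearly reductive group $G$, and let $\oG$ be the image of $G$ in $\GL(V)$. Let $W$ be a sum of non-trivial isotypic components of $V$. For a point $g$ of $\oG$, let $p_W(g)$ act as $g$ on $W$ and as the identity on the other isotypic components. We call $W$ a \emph{factor} if $p_W(\oG)\subset\oG$.

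Factors are closed under intersection, since $p_Wp_{W'}=p_{W\cap W'}$. They are also closed under taking complements in the non-trivial part of $V$, since the complementary map is $g\mapsto gp_W(g)^{-1}$.

\begin{definition}
The \emph{blocks} of $V$ are its minimal non-zero factors $V_1,\dots,V_s$. We write $H_i$ for the image of $G$ in $\GL(V_i)$ and put $\iv_i=[V_i/H_i]$.
\end{definition}

Thus $\oG=\prod H_i$, and there is a gerbe
\begin{equation}\label{eq.blocks}
[V/G]\longrightarrow V^G\times\iv_1\times\dots\times\iv_s .
\end{equation}
The blocks of a representation $V\oplus V'$ of $G\times G'$ are those of $V$ together with those of $V'$. If $[V/G]$ is stable, then so is each $\iv_i$. In that case $V_i\gitq H_i$ has positive dimension. We call the image of the origin its \emph{vertex}.

\begin{definition}
Let $x$ be a closed point of a smooth stack $\ix$ with good moduli space. A \emph{chart at $x$} is a pair of strongly \'etale morphisms $\ix\leftarrow\mathcal{U}\to[V/G]$, with $G$ linearly reductive, and a point of $\mathcal{U}$ mapping to $x$ and to the origin.
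\end{definition}

Charts exist by Theorem \ref{thm.local}. A chart identifies $G$ with $G_x$, and $V$ with the normal space to the residual gerbe $BG_x\subset\ix$. We may therefore speak of the \emph{blocks of $x$}.

\subsection{Examples}

\begin{example}
Let $\ix=[\A^2/\Gm]$ with weights $(1,-1)$. The origin of $\ix\times\ix$ has two blocks. The algorithm of \cite{ER} begins by blowing up the origin of $\A^4$. Both basic invariants have degree two, so this induces the blowup of the origin of the moduli space $\A^2$.
\end{example}

\begin{example}
Enlarge $\Gm^2$ in the previous example by the involution which exchanges the two planes. The origin now has a single block. If the involution also acts on an additional line by $-1$, in characteristic other than two, then the other points of that line have two blocks. So the decomposition into blocks does not extend from a point to its specializations.
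\end{example}

\subsection{Statement of the main theorems}

\begin{theorem}\label{thm.main}
To every smooth Artin stack $\ix$ with stable good moduli space $\bX$ one can attach morphisms $K(\ix)\to\ix$ and $R(\ix)\to\bX$ with the following properties.
\begin{enumerate}
\item[(1a)] The stack $K(\ix)$ is smooth. The morphism $K(\ix)\to\ix$ is representable, separated and birational, and is an isomorphism over the stable locus.
\item[(1b)] The stack $K(\ix)$ has a good moduli space which is projective and birational over $\bX$, and all its points are stable.
\item[(2)] The algebraic space $R(\ix)$ is smooth. The morphism $R(\ix)\to\bX$ is projective and birational, and is an isomorphism over the smooth locus of $\bX$.
\item[(3)] If $\ix'\to\ix$ is strongly smooth or a gerbe, then $K(\ix')=K(\ix)\times_\ix\ix'$ and $R(\ix')=R(\ix)\times_\bX\bX'$.
\item[(4)] $K(\ix\times\ix')=K(\ix)\times K(\ix')$ and $R(\ix\times\ix')=R(\ix)\times R(\ix')$.
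\end{enumerate}
\end{theorem}

By (1b) and \cite[Proposition 2.7]{ER}, $K(\ix)$ is a gerbe over a tame stack.

Now let $\ix$ be an integral stack in characteristic zero. Let $\omega_\ix$ be the conormal sheaf of the identity section of the inertia stack. Its fiber at $x$ is dual to the Lie algebra of $G_x$, so its generic rank $h$ is the dimension of the generic stabilizer. Put $\iJ_\ix=\operatorname{Fitt}_h(\omega_\ix)$. If $\ix$ has a good moduli space, let $\Nash(\ix)$ be the saturated blowup of $\iJ_\ix$ (see Section \ref{sec.cones}).

\begin{theorem}\label{thm.nash}
Suppose that $k$ has characteristic zero. Let $\ix$ be an integral Artin stack with stable good moduli space, and let $d$ be the largest dimension of a stabilizer.
\begin{enumerate}
\item The stack $\Nash(\ix)$ is integral and has a stable good moduli space, projective and birational over $\bX$. The morphism $\Nash(\ix)\to\ix$ is an isomorphism over the stable locus.
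\item For $m\geq d-h$, every point of the iterate $\Nash^m(\ix)$ is stable with stabilizer of dimension $h$, and $\Nash^{m+1}(\ix)=\Nash^m(\ix)$.
\item $\Nash(\ix\times\ix')=\Nash(\ix)\times\Nash(\ix')$.
\end{enumerate}
\end{theorem}

\section{Saturated blowups and cones}\label{sec.cones}

\subsection{Saturated blowups}
Let $\pi\colon\ix\to\bX$ be a good moduli space and let $\ic\subset\ix$ be a closed substack with ideal $\iI$. The \emph{saturated blowup} $\ib=\Bl^\pi_\iI\ix$ is the open part of the blowup on which some power $\iI^n$, $n>0$, is generated by local sections of $\pi_*\iI^n$. Let $\ie$ be its exceptional divisor. We use the following facts from \cite[Propositions 3.4, 3.7, 3.11 and 3.12]{ER}.
\begin{itemize}
\item The stack $\ib$ has good moduli space $\bB=\Proj\bigoplus\pi_*\iI^n$. It is stable if $\ix$ is stable.
\item For some $e>0$, the space $\bB$ is the blowup of $\pi_*\iI^e$, and $e\ie$ is the pullback of its exceptional divisor. We write $E$ for the $\QQ$-divisor on $\bB$ which pulls back to $\ie$.
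\item The morphism $\ib\to\ix$ is an isomorphism over $\bX\smallsetminus\pi(\ic)$, whose preimage in $\ib$ is the complement of $\ie$.
\item Saturated blowups commute with flat base change on $\bX$.
\end{itemize}
They also commute with pullback along a gerbe, because a gerbe is flat and does not change the sheaves $\pi_*\iI^n$.

\begin{lemma}\label{lem.product}
Let $\iI$ and $\iI'$ be ideals on $\ix$ and $\ix'$. The saturated blowup of $\iI\boxtimes\iI'$ on $\ix\times\ix'$ is the product of the saturated blowups of $\iI$ and $\iI'$.
\end{lemma}

\begin{proof}
The Rees algebra $\bigoplus\iI^n\boxtimes\iI'^n$ is a Segre product, so the statement holds for ordinary blowups. The pushforward of $\iI^n\boxtimes\iI'^n$ is $\pi_*\iI^n\boxtimes\pi'_*\iI'^n$. It generates at a point $(z,z')$ exactly when the two factors generate at $z$ and $z'$. Now take $n$ sufficiently divisible.
\end{proof}

\subsection{Models}
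For the rest of this section, $\ix$ is smooth and stable.

\begin{definition}
A \emph{stack model} of $\ix$ is a representable, separated, birational morphism $\ik\to\ix$ from a smooth stack which has a good moduli space $\bM$, proper and birational over $\bX$, and all of whose points are stable. A \emph{space model} is a proper birational morphism $\bM\to\bX$ from a smooth algebraic space. In either case, a \emph{polarization} is a $\QQ$-Cartier $\QQ$-divisor on $\bM$ which is ample over $\bX$.
\end{definition}

Polarized models pull back along strongly smooth morphisms and gerbes. A product of polarized models is polarized by the sum of the two divisors.

Since models are reduced, separated and birational, there is at most one isomorphism between two of them. We write an equality when there is one. Consequently, equality can be checked \'etale locally on $\bX$. Polarized models given on an \'etale cover of $\bX$ glue as soon as they are equal on the overlaps.

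\subsection{Cones}\label{ss.cones}
Let $\ic\subset\ix$ be a smooth closed substack such that $\pi(\ic)$ is nowhere dense. Put $\ix^\circ=\ix\smallsetminus\pi^{-1}\pi(\ic)$.

\begin{definition}
The \emph{cone} of $\ix$ along $\ic$ is the $\Gm$-torsor
\[
\id(\ix,\ic)=\Spec_\ib\bigoplus_{n\in\mathbb{Z}}\cO(n\ie)\longrightarrow\ib .
\]
\end{definition}

The stack $\id=\id(\ix,\ic)$ is smooth. It is affine over $\ib$, so it has a good moduli space $\bD$ \cite[Lemma 4.14]{Alp}. It is stable, because it contains $\Gm\times\ix^\circ$ as a dense saturated open substack.

The space $\bD$ is the spectrum of a finitely generated graded $\cO_\bB$-algebra. Its part of degree zero is $\cO_\bB$, and locally on $\bB$ it has a unit of degree $e$. Setting this unit equal to $1$ gives a space $\bD_1$, finite over $\bB$, with $[\bD/\Gm]=[\bD_1/\mu_e]$. Hence $[\bD/\Gm]$ is a tame stack with coarse space $\bB$.

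Suppose we are given a polarized model $F(\id)$, of either kind, whose pullbacks along the action and the projection $\Gm\times\id\to\id$ are equal. By uniqueness of isomorphisms, the action lifts to $F(\id)$ and to its space $\bM$, and it preserves the polarization. Put
\[
\iy=[\bM/\Gm].
\]
This stack is proper and representable over $[\bD/\Gm]$. It therefore has finite inertia, with stabilizers contained in $\mu_e$, and its coarse space $\bY$ is proper and birational over $\bB$. The polarization descends to a $\QQ$-Cartier divisor $A$ on $\bY$. It is ample over $\bB$, as one sees on the local finite covers $\bM\times_\bD\bD_1\to\bY$. We define a model $F_\ic(\ix)$ as follows.

\subsubsection*{Stack models}
The stack $F(\id)$ descends along the torsor $\id\to\ib$ to a smooth stack $F_\ic(\ix)$, representable and separated over $\ib$. The morphism $F_\ic(\ix)\to\iy$ becomes $F(\id)\to\bM$ after base change to $\bM$. Hence $\bY$ is the good moduli space of $F_\ic(\ix)$ and all points are stable. For $c\gg0$ the divisor
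\begin{equation}\label{eq.polK}
A-cE
\end{equation}
is a polarization.

\subsubsection*{Space models}
Here $\iy$ is smooth. Let $\iy_m\to\dots\to\iy$ be its destackification (Theorem \ref{thm.bergh}), with exceptional divisors $E_1,\dots,E_m$, and let $F_\ic(\ix)$ be the coarse space of $\iy_m$. Over $\bX\smallsetminus\pi(\ic)$ the stack $\iy$ is an algebraic space, so all the centers lie over $\pi(\ic)$. Root stacks do not change the coarse space, and blowups induce blowups of coarse spaces. Hence, for $c\gg0$ and $1\gg\varepsilon_1\gg\dots\gg\varepsilon_m>0$, the divisor
\begin{equation}\label{eq.polR}
A-cE-\sum\varepsilon_jE_j
\end{equation}
is a polarization. All divisors here are total transforms, and the constants are rational.

\medskip
In both cases the divisors added to $A$ lie over $\pi(\ic)$. So if $F(\id)$ restricts over $\Gm\times\ix^\circ$ to the pullback of a polarized model of $\ix^\circ$, then $F_\ic(\ix)$ restricts to that polarized model.

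\section{Centers of blocks and fixed points}

\subsection{The case of a representation}
The \emph{size} of a group $G$ is the pair
\[
\bigl(\dim G,\ \operatorname{length}G/G_0\bigr).
\]
Sizes are well ordered lexicographically. A proper closed subgroup of $G$ has smaller size than $G$, and a quotient has no larger size. The \emph{size} of a closed point is that of its stabilizer.

The \emph{center} of the block $V_i$ is the substack
\[
\ic_i=\Bigl[\bigl(V^G\oplus\textstyle\bigoplus_{j\neq i}V_j\bigr)\big/G\Bigr]\subset[V/G].
\]

\begin{proposition}\label{prop.drop}
Suppose that $[V/G]$ is stable. Let $\id_i$ be the cone of $\iv_i$ along the origin. Then $\id([V/G],\ic_i)$ is a gerbe over
\[
\id_i\times V^G\times\prod_{j\neq i}\iv_j ,
\]
with $\Gm$ acting on the first factor. All closed points of these two stacks have smaller size than $G$.
\end{proposition}

\begin{proof}
The first statement follows from \eqref{eq.blocks} and Lemma \ref{lem.product}. On the blowup of the origin of $V_i$, the torsor of the exceptional divisor is $(V_i\smallsetminus 0)\times\A^1$. It maps to $V_i$ by $(v,t)\mapsto tv$, and $G$ acts trivially on $t$. Since $V_i^G=0$, the stabilizer of a non-zero vector is a proper subgroup, both in $G$ and in $\oG$.
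\end{proof}

\subsection{Independence of the chart}
A chart at $x$ and a block of $x$ give, by pullback of $\ic_i$, a smooth closed substack over an \'etale neighborhood of $\pi(x)$. We again call it the \emph{center} of the block.

\begin{lemma}\label{lem.center}
The centers of a block defined by two charts at $x$ agree over an \'etale neighborhood of $\pi(x)$. If $f\colon\ix'\to\ix$ is strongly smooth or a gerbe, and $x'$ is a closed point over $x$, then $x'$ and $x$ have the same blocks and their centers correspond under pullback.
\end{lemma}

\begin{proof}
For a vector bundle $\iF$, let $\iI(\iF)$ be the image of
\[
\pi^*\pi_*(\iF^\vee)\otimes\iF\longrightarrow\cO .
\]
This ideal commutes with strongly smooth morphisms and with gerbes.

On $[V/G]$ take the bundle $\iF$ defined by $V_i^\vee$. Then $\iI(\iF)$ is generated by the images of all equivariant maps $V_i^\vee\to k[V]$. It contains the linear equations of $\ic_i$. Conversely, $H_i$ acts trivially on the subspace defining $\ic_i$ and has no invariants in $V_i$, so every such map vanishes on that subspace. Thus $\iI(\iF)$ is the ideal of $\ic_i$.

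Two charts give two bundles over a common affine \'etale neighborhood of $\pi(x)$, and these have isomorphic restrictions to $BG_x$. Because $\pi_*$ is exact, the isomorphism extends to a homomorphism of the bundles. Its degeneracy locus is closed and misses $x$, which is the unique closed point of its fiber. As $\pi$ is closed, the bundles are isomorphic over a neighborhood of $\pi(x)$. This proves the first statement.

In the second statement, the normal spaces at $x'$ and $x$ differ by a trivial summand, and the two stabilizers have the same image. So the blocks are the same, and the preceding argument applies to $f^*\iF$.
\end{proof}

\section{The proof of Theorem \ref{thm.main}}

We treat both constructions at once. Let $F$ stand for $K$, in which case models are stack models, or for $R$, in which case they are space models. All models in this section are polarized.

Call a block $V_i$ \emph{mild} if $H_i$ is finite (when $F=K$), or if $V_i\gitq H_i$ is smooth (when $F=R$). Call a closed point $x$ \emph{mild} if all its blocks are mild.

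For $F=K$, this says that $G_0$ acts trivially on $V$, or equivalently that $x$ is stable \cite[Proposition 2.6]{ER}. For $F=R$, it says that $\bX$ is smooth at $\pi(x)$. Indeed, $V\gitq G=V^G\times\prod V_i\gitq H_i$, and a cone which is smooth at its vertex is smooth. In both cases the mild points lie over an open subspace of $\bX$. Over this subspace we have the \emph{trivial model}, namely $\ix$ or $\bX$ with the zero polarization.

\subsection{The induction}
The stabilizers in a chart are subgroups of $G$. So the size of a closed point is an upper semi-continuous function on $\bX(k)$, and it attains a maximum, which we call the size of $\ix$. We construct $F(\ix)$ by induction on this size, with the following properties.
\begin{enumerate}
\item[(a)] $F(\ix)$ is trivial over the mild locus.
\item[(b)] $F$ commutes with strongly smooth morphisms and gerbes.
\item[(c)] $F$ commutes with products.
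\item[(d)] If $\ic$ is the center of a block of $x$ which is not mild, then $F(\ix)=F_\ic(\ix)$ over an \'etale neighborhood of $\pi(x)$.
\end{enumerate}
Properties (a)--(c) give the theorem. At each stage, (b) and (c) are asserted when $F$ has been defined on all the stacks involved.

Let us explain (d). By Proposition \ref{prop.drop}, the cone $\id$ along $\ic$ has smaller size than $x$, so $F(\id)$ is already defined. The action and the projection $\Gm\times\id\to\id$ are strongly smooth. By (b), the construction of Section \ref{ss.cones} therefore applies.

The constants in \eqref{eq.polK} and \eqref{eq.polR} are chosen once for each isomorphism class of block $(H_i,V_i)$, so as to give a polarization for the stack $\iv_i$ and its origin. The same constants are then used wherever that block occurs. We will see in Lemma \ref{lem.linear} that this makes sense.

Fix a size $\sigma$, and assume that $F$ has been constructed for all smooth stable stacks of smaller size.

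\subsection{Linear charts}
Let $[V/G]$ be stable, with $G$ of size at most $\sigma$. Define a model $P_i$ of $\iv_i$ as follows. If $V_i$ is mild, then $P_i$ is trivial. Otherwise $P_i=F_0(\iv_i)$, the model obtained from the cone $\id_i$ along the origin. Let
\[
P(V)=V^G\times P_1\times\dots\times P_s ,
\]
pulled back along the gerbe \eqref{eq.blocks}.

\begin{lemma}\label{lem.linear}
\begin{enumerate}
\item If $G$ has size less than $\sigma$, then $P(V)=F([V/G])$.
\item Over the complement of $V^G$ in $V\gitq G$, the stack $[V/G]$ has size less than $\sigma$, and $P(V)$ is the model given by $F$.
\item If $V_i$ is not mild, then $P(V)=F_{\ic_i}([V/G])$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\iv_i^\circ$ be the preimage in $\iv_i$ of the complement of the vertex. It has size less than $\sigma$, and $P_i$ restricts to $F(\iv_i^\circ)$. For a mild block this is (a). For the other blocks it follows from (b) and the last sentence of Section \ref{ss.cones}. If $H_i$ has size less than $\sigma$, then $P_i$ and $F(\iv_i)$ also agree near the vertex, by (a) or (d). In that case $P_i=F(\iv_i)$. Together with (b) and (c) this proves (1).

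The open substack in (2) is covered by gerbes over the products
\[
\iv_i^\circ\times V^G\times\prod_{j\neq i}\iv_j .
\]
These gerbes, these products and their factors all have size less than $\sigma$. So (2) follows from (b), (c) and the previous paragraph.

For (3), let $\id$ be the cone along $\ic_i$. By Proposition \ref{prop.drop}, (b) and (c), the model $F(\id)$ is the pullback of
\[
F(\id_i)\times V^G\times\prod_{j\neq i}P_j .
\]
By uniqueness of lifts, $\Gm$ acts on the first factor only. When $F=K$, taking the quotient gives $P(V)$.

When $F=R$, we obtain $\iy=\iy_i\times Z$, where $\iy_i=[R(\id_i)/\Gm]$ and $Z=V^G\times\prod_{j\neq i}P_j$ is a smooth algebraic space. The projection $\iy\to\iy_i$ is smooth and stabilizer preserving. So the destackification of $\iy$ is that of $\iy_i$ multiplied by $Z$, and its coarse space is $P(V)$.

All the centers for $\iy_i$ lie over the vertex. Hence none of the steps becomes empty over any neighborhood of a point of $\pi(\ic_i)$. The divisors $E_j$ are therefore numbered in the same way for $\iy$ as for $\iy_i$, and the constants chosen for $V_i$ can be used. For both $K$ and $R$, the resulting divisor is the sum of the polarizations of the $P_j$.
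\end{proof}

\subsection{Gluing}
Let $\ix$ have size $\sigma$. Cover $\bX$ by charts, and on each chart take the pullback of $P(V)$. We must compare two of these models near a closed point $x$ of the overlap.

Suppose that $x$ has size less than $\sigma$. By (b) and parts (1) and (2) of Lemma \ref{lem.linear}, both models agree near $\pi(x)$ with the one already constructed.

Suppose that $x$ has size $\sigma$. In either chart its stabilizer must be all of $G$, so $x$ maps to a point of $V^G$. Translation by $V^G$ preserves $P(V)$, so we may assume that both are charts at $x$. If $x$ is mild, both models are trivial. Otherwise, choose a block of $x$ which is not mild. By Lemma \ref{lem.center}, the two charts define the same center $\ic$ near $\pi(x)$. The construction of $F_\ic$ commutes with \'etale base change, so by Lemma \ref{lem.linear}(3) both models equal $F_\ic(\ix)$ there.

Thus the local models glue to a polarized model $F(\ix)$. By construction it satisfies (a) and (d), and on every chart it is the pullback of $P(V)$.

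\subsection{Functoriality}
Let $f\colon\ix'\to\ix$ be strongly smooth or a gerbe, both stacks having size at most $\sigma$. We check (b) near a closed point $x'$ with image $x$. By Lemma \ref{lem.center}, these points have the same blocks. If they are mild, we are done by (a).

Otherwise, take the center $\ic$ of a block which is not mild, and let $\ic'=f^{-1}(\ic)$. The morphism of cones $\id'\to\id$ is a base change of $f$, and is again strongly smooth or a gerbe. The cones have size less than $\sigma$, so $F(\id')$ is the pullback of $F(\id)$. It follows that $\iy'=\iy\times_\bX\bX'$. Since destackification commutes with this base change, $F_{\ic'}(\ix')$ is the pullback of $F_\ic(\ix)$. Now (b) follows from (d).

Finally, suppose that $\ix\times\ix'$ has size at most $\sigma$. It is covered by products of charts, and
\[
P(V\oplus V')=P(V)\times P(V'),
\]
because the blocks of $V\oplus V'$ are those of $V$ and those of $V'$. This proves (c) and completes the induction.\qed

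\section{Corollaries of Theorem \ref{thm.main}}

\subsection{Resolution of quotient singularities}

\begin{corollary}\label{cor.quot}
Consider the varieties which are \'etale locally quotients of smooth varieties by finite groups of order invertible in $k$. Each such variety $X$ has a projective resolution $R(X)\to X$, which is an isomorphism over the smooth locus, in such a way that $R$ commutes with smooth morphisms and $R(X\times X')=R(X)\times R(X')$.
\end{corollary}

\begin{proof}
There is a unique smooth tame Deligne--Mumford stack $\ix$ with coarse space $X$ whose stabilizers are trivial outside codimension two; see \cite[Proposition 2.8]{Vis} and \cite[Theorem 4.6]{FMN}. These conditions are preserved by products and by smooth base change on $X$. Put $R(X)=R(\ix)$.
\end{proof}

\subsection{Integration on Artin stacks}
Suppose that $k$ has characteristic zero, that $\ix$ is smooth and stable with finite generic stabilizers, and that $\bX$ is proper. Then $K(\ix)$ is a smooth proper Deligne--Mumford stack \cite[Proposition B.1]{ER}. For a polynomial $\alpha$ in Chern classes of vector bundles on $\ix$, define $\int_\ix\alpha$ to be the degree of the pullback of $\alpha$ to $K(\ix)$. Theorem \ref{thm.main}(4) gives the following.

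\begin{corollary}
For two such stacks, $\int_{\ix\times\ix'}\alpha\boxtimes\alpha'=\int_\ix\alpha\cdot\int_{\ix'}\alpha'$.
\end{corollary}

\section{The proof of Theorem \ref{thm.nash}}

In this section $k$ has characteristic zero. For a quotient $[U/G]$ with $U$ affine, the sheaf $\omega$ has the presentation
\[
\Omega_U\longrightarrow\fg^\vee\otimes\cO_U\longrightarrow\omega\longrightarrow0,
\qquad df\longmapsto(\xi\mapsto\xi f).
\]
Put $r=\dim G-h$. Then $\iJ$ corresponds to the ideal $J$ generated by the $r\times r$ determinants $\det(\xi_if_j)$, where $\xi_i\in\fg$ and $f_j\in k[U]$.

\begin{proposition}\label{prop.nash}
In the situation of Theorem \ref{thm.nash}, suppose that $d>h$. Then every stabilizer of $\Nash(\ix)$ has dimension less than $d$.
\end{proposition}

\begin{proof}
The morphism $\Nash(\ix)\to\ix$ is representable, so stabilizers cannot grow. Suppose that $z$ is a $k$-point with stabilizer of dimension $d$. Its image $x$ has a stabilizer of maximal dimension, so $x$ is closed \cite[Proposition 9.1]{Alp}.

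By Theorem \ref{thm.local} we may replace $\ix$ by $[U/G]$, where $G=G_x$ is reductive of dimension $d$. The scheme $U$ is affine and reduced, and the general orbits in each of its components have dimension $r=d-h>0$. We view $z$ as a point of $\Bl_JU$ fixed by $G_0$. Let $L$ be the fiber at $z$ of the invertible sheaf $J\cO_{\Bl_JU}$. Some power of this sheaf is generated at $z$ by an invariant function. As $G_0$ is connected, it acts trivially on $L$.

Choose a finite-dimensional submodule $W\subset k[U]$ which generates $k[U]$ as an algebra. Taking determinants gives an equivariant map $\bigwedge^r\fg\otimes\bigwedge^rW\to J$ whose image generates $J$. Evaluating at $z$, we obtain a non-zero $G_0$-invariant pairing
\[
p\colon\textstyle\bigwedge^r\fg\otimes\bigwedge^rW\longrightarrow L\cong k .
\]
At a general point of the blowup, the corresponding pairing is the $r$th exterior power of a pairing of rank $r$. It is therefore a product $\alpha\otimes\beta$ of decomposable forms. This is a closed condition, so $p$ has the same shape.

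By invariance, the kernels of $\alpha$ and $\beta$ are $G_0$-stable subspaces of codimension $r$ in $\fg$ and in $W$. Choose $G_0$-stable complements $\fg'\subset\fg$ and $A\subset W$, with bases $\xi_1,\dots,\xi_r$ and $a_1,\dots,a_r$. Then $p$ is non-zero on the line $\bigwedge^r\fg'\otimes\bigwedge^rA$, so $G_0$ acts trivially on this line. Since $A$ is a submodule, each $\xi_ia_j$ lies in $A$. It follows that
\[
\Delta=\det(\xi_ia_j)\in\Sym^rA
\]
is a $G_0$-invariant polynomial on $A^\vee$. It is not zero, because its image in $k[U]$ generates $J$ at $z$.

At a point of $A^\vee$ where $\Delta\neq0$, the vector fields $\xi_1,\dots,\xi_r$ are linearly independent. As $\dim A^\vee=r$, the group $G_0$ has a dense orbit in $A^\vee$. Hence $\Delta$ is constant. But $\Delta$ is non-zero and homogeneous of degree $r>0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.nash}]
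The ideal $\iJ_\ix$ vanishes exactly where the stabilizer has dimension greater than $h$. The saturation of this locus is the complement of the stable locus \cite[Proposition 2.6]{ER}. So (1) follows from the facts recalled in Section \ref{sec.cones}.

By Proposition \ref{prop.nash}, after at most $d-h$ steps all stabilizers have dimension $h$. Then $\iJ$ is the unit ideal and all points are stable. This proves (2).

For (3), the sheaf $\omega_{\ix\times\ix'}$ is the direct sum of the pullbacks of $\omega_\ix$ and $\omega_{\ix'}$. The Fitting ideals of $\omega_\ix$ of index less than $h$ vanish, since $\ix$ is reduced, and similarly for $\ix'$. Hence $\iJ_{\ix\times\ix'}=\iJ_\ix\boxtimes\iJ_{\ix'}$, and Lemma \ref{lem.product} applies.
\end{proof}

\begin{example}
One step is not enough, even for a torus. Let $\Gm^2$ act on $\Spec k[x,y,z]$ with weights $(1,0)$, $(0,1)$ and $(-2,-1)$. Then $J=(xy,xz,yz)$, and the invariants are generated by $(xy)(xz)$. The saturated blowup is the quotient stack of $\Spec k[x,y/x,(y/z)^{\pm1}]$. Along $x=y/x=0$ the stabilizer is the kernel of the character $(2,2)$, which has dimension one.
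\end{example}

\appendix
\section{Local structure and destackification}

The first result below is \cite[Theorems 1.2 and 4.12]{AHR}; see also \cite[Lemma 5.5 and Remark 6.3]{ER}.

\begin{theorem}\label{thm.local}
Let $x$ be a closed point of a stack $\ix$ with good moduli space. Then $G_x$ is linearly reductive, and there is a strongly \'etale morphism $[U/G_x]\to\ix$, where $U$ is affine and has a fixed point $u$ over $x$. If $\ix$ is smooth, one can also arrange that there is a strongly \'etale morphism $[U/G_x]\to[V/G_x]$ sending $u$ to the origin, where $V$ is the normal space at $x$.
\end{theorem}

The second is \cite[Theorem 1.2]{Ber}, applied with empty boundary.

\begin{theorem}\label{thm.bergh}
Let $\iy$ be a smooth stack with finite inertia and diagonalizable stabilizers. There is a sequence $\iy_m\to\dots\to\iy$ of blowups in smooth centers and root stacks along smooth divisors such that the coarse space of $\iy_m$ is smooth. After omitting steps with empty center, the sequence commutes with pullback along smooth stabilizer preserving morphisms.
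\end{theorem}

In particular, the sequence is trivial over any open substack which is an algebraic space, since such a substack is smooth and stabilizer preserving over $\Spec k$.

\end{document}
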